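\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\DD{{\mathbb D}} \def\II{{\mathbb I}}
\def\cC{\mathcal{C}} \def\cD{\mathcal{D}} \def\cN{\mathcal{N}}
\def\cU{\mathcal{U}} \def\cW{\mathcal{W}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\newcommand{\dem}{\vspace{.05in}{\sc\noindent Proof.} }
\newcommand{\lqqd}{\par\hfill {$\Box$} \vspace*{.05in}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inte}{int}

\title[Infinitely many quasi-attractors with a trapping property]{Partially hyperbolic diffeomorphisms of $\TT^3$ with a trapping property and infinitely many quasi-attractors}
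\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth partially hyperbolic diffeomorphisms of $\TT^3$ which are homotopic to a linear Anosov automorphism, are dynamically coherent, have the trapping property, and have uncountably many quasi-attractors. The same homotopy class contains $C^1$-open sets of such diffeomorphisms with arbitrarily many quasi-attractors. This answers both parts of a question of Potrie. All the examples are perturbations of one diffeomorphism which has a non-constant first integral on an attracting region.
\end{abstract}

\section{Introduction}\label{s.intro}

This paper is about the number of attractors of a partially hyperbolic diffeomorphism whose large-scale behaviour is that of a linear Anosov map. We show that the large-scale behaviour puts no bound on this number, already in dimension three and inside one homotopy class.

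We use the terminology of \cite{Pot-Trapping}. A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if it preserves a dominated splitting $TM=E^{cs}\oplus E^u$ with $E^u$ uniformly expanded. It is \emph{dynamically coherent} if $E^{cs}$ is tangent to an invariant foliation $\cW^{cs}$. It then has the \emph{trapping property} if there are $C^1$-embeddings $\cD^{cs}(x):\overline{\DD}^{cs}\to\cW^{cs}(x)$ of the closed unit disk, depending continuously on $x$ and sending $0$ to $x$, such that
$$f\big(\cD^{cs}(x)(\overline{\DD}^{cs})\big)\subset \cD^{cs}(f(x))(\DD^{cs})\qquad\text{for all } x\in M .$$
A \emph{trapping region} is a non-empty open set $U$ with $f(\overline U)\subset U$. A \emph{quasi-attractor} is a chain-recurrence class with a basis of neighborhoods made of trapping regions.

Potrie proved that on a torus the trapping property gives a semiconjugacy to a linear Anosov automorphism which is injective on unstable leaves and has cellular fibers \cite[Theorem 4.3]{Pot-Trapping}. The linear map is transitive, so it is tempting to expect a single quasi-attractor. He obtained this under extra assumptions on the fibers, for instance when one of them is a point \cite[Section 5]{Pot-Trapping}. He then asked \cite[Question 1]{Pot-Trapping} whether, on $\TT^3$, a dynamically coherent partially hyperbolic diffeomorphism with the trapping property
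\begin{itemize}
\item can have more than one quasi-attractor, and
\item can have other chain-recurrence classes not contained in periodic center-stable disks.
\end{itemize}
The appendix of that paper gives a model in a single plane which suggests a positive answer, but it does not produce a diffeomorphism of the torus.

The earlier results point to uniqueness. There is one quasi-attractor in the small-scale deformations of linear maps studied in \cite{Carvalho,BV,Pot-Wild}. Uniqueness holds for partially hyperbolic diffeomorphisms of $\TT^3$ isotopic to Anosov with a splitting into three line bundles \cite{Pot-JDDE}. For one-dimensional center, finiteness is $C^1$-open and dense \cite{CPS}; see also \cite{CP}. The standard examples with infinitely many quasi-attractors come from perturbing the product of an Anosov map of $\TT^2$ with the identity of the circle, and they use the eigenvalue $1$ in homology. We show that a neutral factor of this kind can be placed on an attracting region of $\TT^3$ even when the action in homology is hyperbolic.

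\subsection{Statement of results}

\begin{teo}\label{t.main}
There are a hyperbolic matrix $L\in SL(3,\ZZ)$, a $C^\infty$-diffeomorphism $f$ of $\TT^3$ homotopic to $L$, and a $C^1$-neighborhood $\cU$ of $f$ with the following properties. Every element of $\cU$ is partially hyperbolic with $\dim E^{cs}=2$, is dynamically coherent and has the trapping property. Moreover, $f$ is a $C^\infty$-limit of diffeomorphisms of each of the following kinds:
\begin{itemize}
\item[(a)] for any given $N$, diffeomorphisms with a $C^1$-neighborhood all of whose elements have at least $N$ quasi-attractors;
\item[(b)] diffeomorphisms with uncountably many quasi-attractors;
\item[(c)] diffeomorphisms with a chain-recurrence class which is not a quasi-attractor and contains a whole unstable leaf, and so is not contained in countably many center-stable leaves.
\end{itemize}
\end{teo}

Both questions therefore have a positive answer, and the first one has a robust positive answer. The three phenomena come from the following property of $f$.

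\begin{teo}\label{t.integral}
In Theorem \ref{t.main} one can choose $f$ together with a compact set $V\subset\TT^3$, a compact interval $\II$, and a smooth submersion $\varphi$ defined near $V$ with $\varphi(V)=\II$, so that the following holds.

For every $C^\infty$-diffeomorphism $\rho$ of $\II$ equal to the identity near the endpoints, there is a $C^\infty$-diffeomorphism $f_\rho$ of $\TT^3$ such that
$$f_\rho(V)\subset V\qquad\text{and}\qquad \varphi\circ f_\rho=\rho\circ\varphi\ \text{ on } V.$$
One has $f_{\mathrm{id}}=f$, and $\rho\mapsto f_\rho$ is continuous in each $C^r$-topology, $r\geq1$. If $\rho([\alpha,\beta])\subset(\alpha,\beta)$, then $f_\rho$ maps $V\cap\varphi^{-1}([\alpha,\beta])$ into its interior.
\end{teo}

These are existence results, for an infinite but special family of matrices $L$. We do not claim that (b) is robust. We also make no progress on the classification question of \cite{Pot-Trapping}, which asks whether the trapping property forces a diffeomorphism to be homotopic to an Anosov one.

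The diffeomorphism $f$ is built from Dehn twists along the three coordinate tori. These twists can be arranged to have a common first integral, and they act on its level surfaces as surface Dehn twists. Several ideas are borrowed. Obtaining expansion from twists that preserve a common cone comes from Penner's construction \cite{Penner}. Using a large iterate to absorb a fixed transverse diffeomorphism is in the spirit of the $h$-transversalities of \cite{BGHP}. The matrices that appear are those of Arnoux and Rauzy, and the level surfaces were suggested by the triply periodic polyhedron studied in \cite{DD}.Section \ref{s.cone} reduces partial hyperbolicity, coherence and the trapping property to a cone condition. Section \ref{s.twists} introduces the twists and their first integral. Section \ref{s.construction} builds $f$ and proves Theorem \ref{t.integral}. Section \ref{s.consequences} completes the proof of Theorem \ref{t.main}.

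\section{Notation}\label{s.notation}

Let $\TT=\RR/\ZZ$, and let $\|s\|$ be the distance from $s$ to $\ZZ$. When $\|s\|$ is small we identify $s\in\TT$ with its representative near $0$. The \emph{height} of $x=(x_1,x_2,x_3)\in\TT^3$ is
$$\hgt(x)=\min_i\|x_i\| .$$
It is the distance from $x$ to the union of the three coordinate tori.

For $v\in\RR^3$ we write $|v|=\max_i|v_i|$ and $|v|_1=\sum_i|v_i|$. Inequalities between vectors are understood coordinatewise. If $\{i,j,k\}=\{1,2,3\}$ we put
$$X_i=e_j+e_k,\qquad E_i(t)v=v+t\,v_iX_i .$$
Notice that $E_i(n)=E_i(1)^n\in SL(3,\ZZ)$ for integer $n$.

For $u,v\geq0$ and $\mu\geq1$ we write $u\sim_\mu v$ if $\mu^{-1}v\leq u\leq\mu v$. For $c\in(0,1]$, a non-zero vector $v\geq0$ is \emph{$c$-balanced} if at least two of its coordinates are $\geq c|v|$.

\begin{lema}\label{l.balanced}
If $v$ is $c$-balanced, $t\geq0$ and $u\sim_\mu E_i(t)v$, then $u$ is $c/(2\mu^2)$-balanced.
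\end{lema}

\dem It suffices to show that $v'=E_i(t)v$ is $c/2$-balanced. We have $|v'|\leq|v|+tv_i$. If $j\neq i$ and $v_j\geq c|v|$, then $v'_j\geq c|v'|$. This settles the case in which the two large coordinates of $v$ are different from $i$. If they are $i$ and $j$, then in addition
$$\max\{v'_i,v'_k\}\geq\tfrac12(v_i+tv_i)\geq\tfrac c2|v'| .$$
\lqqd

\section{A cone criterion for the trapping property}\label{s.cone}

The first lemma is known \cite{AI}. We include a proof, by a norm argument like the one in \cite{AD}.

\begin{lema}\label{l.pisot}
Let $L$ be a product of the matrices $E_1(1),E_2(1),E_3(1)$ in which all three appear. Then $L$ has an eigenvalue $\lambda>1$ with a left eigenvector $\ell$ whose coordinates are positive, and the eigenvalues of $L|_{\ker\ell}$ have modulus less than $1$.
\end{lema}

\dem The entries of $L$ are positive integers, so the Perron--Frobenius theorem gives $\lambda$ and $\ell$. The function $\osc(v)=\max_iv_i-\min_iv_i$ is a norm on $\ker\ell$.

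Take $0\neq v\in\ker\ell$ and apply the factors of $L$ one at a time. Each intermediate vector $u$ is annihilated by a covector with positive coordinates, so it has coordinates of both signs. If $u'=E_i(1)u$, then
$$\osc(u')=\max\{|u_j|,|u_k|,|u_j-u_k|\}\leq\osc(u).$$
Equality forces $u_j$ and $u_k$ to be the largest and the smallest coordinates of $u$, in some order. In that case $u'_i$ lies strictly between $u'_j$ and $u'_k$. Equality at the next step is then possible only if the next factor is again $E_i(1)$. Hence $\osc(Lv)<\osc(v)$.
\lqqd

For $c\in(0,1)$ consider the closed convex cone
$$\cC_c=\{v\geq0:\ \min_iv_i\geq c|v|\}.$$

\begin{prop}\label{p.cone}
Let $g$ be a $C^1$-diffeomorphism of $\TT^3$ homotopic to a matrix $L$ as in Lemma \ref{l.pisot}. Assume that there are $\cC=\cC_c$ and $\lambda_0>1$ such that
$$D_xg\,v\in\inte\cC\quad\text{and}\quad|D_xg\,v|_1>\lambda_0|v|_1\qquad\text{for all } x\in\TT^3,\ v\in\cC\setminus\{0\}.$$
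Then $g$ is partially hyperbolic with $\dim E^u=1$, is dynamically coherent and has the trapping property. Each unstable leaf meets uncountably many center-stable leaves.
\end{prop}

The hypotheses of this proposition are $C^1$-open.

\dem The cone criterion \cite[Appendix B]{BDV} gives a dominated splitting $E^{cs}\oplus E^u$, where $E^u$ is a line in $\pm\cC$. The plane $E^{cs}$ consists of the vectors none of whose forward iterates lies in $\pm\inte\cC$. By hypothesis $E^u$ is uniformly expanded.

Let $\tilde g$ be a lift of $g$ to $\RR^3$, so that $\tilde g-L$ is periodic. As in \cite{Franks}, define
$$H=\lim_n\lambda^{-n}\ell\circ\tilde g^n=\ell+\sum_{n\geq0}\lambda^{-n-1}\,\ell\circ(\tilde g-L)\circ\tilde g^n .$$
Then $H-\ell$ is continuous and $\ZZ^3$-periodic, and $H\circ\tilde g=\lambda H$.

Suppose that $z'-z\in\cC\setminus\{0\}$. Integrating $D\tilde g^n$ along the segment from $z$ to $z'$ shows that $\tilde g^n(z')-\tilde g^n(z)$ lies in $\cC$ and tends to infinity. Since
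$$\lambda^n\big(H(z')-H(z)\big)=\ell\big(\tilde g^n(z')-\tilde g^n(z)\big)+O(1),$$
we get $H(z')>H(z)$. In particular, $H$ is strictly monotone along lifted unstable leaves.

Let $p:\RR^3\to\ker\ell$ be the projection along $(1,1,1)\in\inte\cC$. By the previous paragraph $(p,H)$ is a homeomorphism onto $\ker\ell\times\RR$, and the level sets of $H$ are Lipschitz graphs over $\ker\ell$.

Let $v$ be a limit of normalized secants of a level set at a point $z$. Each $D\tilde g^nv$ is a limit of secant directions of another level set, so it is not in $\pm\inte\cC$. Thus $v\in E^{cs}(z)$. It follows that the level sets are $C^1$ graphs tangent to $E^{cs}$, and that they vary continuously in the $C^1$-topology. They project to a $g$-invariant foliation $\cW^{cs}$ of $\TT^3$.

A non-zero integer vector cannot be contracted to $0$ by $L$. So $H(z+m)-H(z)=\ell(m)\neq0$ for $m\in\ZZ^3\setminus\{0\}$, and each level set embeds injectively in $\TT^3$. A leaf of $\cW^{cs}$ corresponds to countably many values of $H$, which gives the last assertion of the proposition.

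Finally, choose a Euclidean norm on $\ker\ell$ for which $L$ is a contraction. For $x\in\TT^3$ with lift $z$, let $\cD^{cs}(x)$ parametrize, as a graph, the set of points $z'$ such that $H(z')=H(z)$ and $p(z'-z)$ has norm at most $r$. When $H(z')=H(z)$ the number $\ell(z'-z)$ is uniformly bounded, and so
$$p\big(\tilde g(z')-\tilde g(z)\big)=L\,p(z'-z)+O(1).$$
The trapping property holds for $r$ large.
\lqqd

\section{Twists with a common first integral}\label{s.twists}

The straight twist $x\mapsto x+\theta(x_i)X_i$, with $\theta$ increasing, preserves the cone of positive vectors. On the torus $\{x_i=0\}$ the direction $X_i$ is tangent to the level curves of $\|x_k-x_j\|$. These three functions agree where two of the tori meet. We extend them to one smooth function and bend the twists slightly so that they preserve it.

\subsection{The first integral}

Fix a smooth function $w:\TT^2\to[-1,1]$ such that
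$$w(a,b)=-1\ \text{ if }\ \|a\|\leq\tfrac1{50},\ \|b\|\geq\tfrac1{20},\qquad
w(a,b)=1\ \text{ if }\ \|b\|\leq\tfrac1{50},\ \|a\|\geq\tfrac1{20}.$$
Fix $\eta_0\in(0,\frac1{100}]$ so that both partial derivatives of $\eta_0w$ are at most $\frac12$ in absolute value. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. On the slab $Z_i=\{\|x_i\|<\eta_0\}$ define
$$\Phi_i(x)=x+x_i\,w(x_j,x_k)\,e_k,\qquad s_i(x)=x_k-x_j+x_i\,w(x_j,x_k)\in\TT .$$
The map $\Phi_i$ is a diffeomorphism of $Z_i$ which preserves $x_i$, and $s_i=(\Phi_i)_k-(\Phi_i)_j$. Put
$$\cN_i=\{x\in Z_i:\ \tfrac1{10}<\|s_i(x)\|<\tfrac25\},\qquad \cN=\cN_1\cup\cN_2\cup\cN_3 .$$

\begin{lema}\label{l.integral}
One has $\cN\cap Z_i=\cN_i$, and the functions $\|s_i\|$ define one smooth function $I$ on $\cN$. There is a smooth vector field $W$ on $\cN$ such that $dI(W)=1$ and
\begin{equation}\label{e.W}
W_l(x)=0\quad\text{whenever }\ \|x_l\|\leq\tfrac1{25}\qquad(l=1,2,3).
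\end{equation}
\end{lema}

\dem Let $(i,j,k)$ be cyclic, and let $x\in Z_i\cap Z_j$ belong to $\cN_i$ or to $\cN_j$. Then $\|x_k\|>\frac1{20}$, and therefore
$$s_i(x)=x_k-x_j-x_i,\qquad s_j(x)=x_i-x_k+x_j=-s_i(x).$$
This proves the first statement.

If $x\in\cN_i$, then $\|x_k-x_j\|>\frac9{100}$, so $\|x_l\|>\frac1{25}$ for some $l\in\{j,k\}$. By the choice of $\eta_0$ we have $\partial_lI\neq0$ at $x$. The field $e_l/\partial_lI$ has the required properties near $x$, and a partition of unity gives $W$.
\lqqd

By \eqref{e.W} the flow of $W$ preserves each set $\{\|x_l\|\leq\frac1{25}\}$, and it does not change $x_l$ there. In particular it preserves the height. The compact set
$$\cN'=\{x\in\cN:\ \hgt(x)\leq\eta_0/2,\ \tfrac18\leq I(x)\leq\tfrac38\}$$
is thus a union of orbit segments of $W$, each parametrized by $I\in[\frac18,\frac38]$.

Let $\tau$ be a smooth function supported in the interior of $\cN'$, with $d\tau(W)>-1$. The \emph{slide by $\tau$} is the map which moves each point $x$ along $W$ for time $\tau(x)$. It restricts to an increasing diffeomorphism of each orbit segment, so it is a diffeomorphism of $\TT^3$ isotopic to the identity. It changes $I$ into $I+\tau$.

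If $\chi:\TT\to[0,1]$ is smooth and supported in $(-\eta_0/2,\eta_0/2)$, we write
$$\bar\chi(x)=1-\prod_l\big(1-\chi(x_l)\big).$$
By \eqref{e.W}, $d\bar\chi(W)=0$.

\subsection{The twists}

Let $\phi_i^t(x)=\Phi_i^{-1}(\Phi_i(x)+tX_i)$. This is a flow of period $1$ on $Z_i$ which preserves $x_i$ and $s_i$. On $\{x_i=0\}$ it is the translation by $tX_i$. Hence
\begin{equation}\label{e.flow}
\phi_i^t(x)=x+tX_i+x_i\,\psi_i(t,x),
\end{equation}
where $\psi_i$ is smooth, is $1$-periodic in $t$, vanishes for $t=0$, and has zero $i$-th coordinate. There is then $C\geq1$ such that, for $\|x_i\|\leq\eta_0/2$,
$$|\psi_i|\leq C\|t\|,\qquad|D_x\psi_i\,v|\leq C\|t\|\,|v|,\qquad|\partial_t\psi_i|\leq C .$$

We now fix a smooth function $\chi_1:\RR\to[0,1]$ supported in $(\frac17,\frac13)$ and equal to $1$ on $[\frac16,\frac5{16}]$. Then we fix $\eta>0$, small in terms of $w$, $\eta_0$, $W$ and $\chi_1$ only. In particular we ask that
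$$\eta<\eta_0/10,\qquad C\eta\leq10^{-8}.$$
The implicit constants in $O(\eta)$ below depend only on those same data.

\begin{defi}
Let $0<a\leq\eta$ and $K\geq1$. An \emph{$(a,K)$-profile} is a smooth non-decreasing function $\theta:\RR\to\RR$, equal to $0$ on $(-\infty,-a]$ and to an integer $n\geq1$ on $[a,\infty)$, such that
$$\theta'\geq K\ \text{ on }[-a/2,a/2],\qquad \theta'\geq K^2\|\theta\|\ \text{ everywhere}.$$
The associated \emph{$i$-twist} is the diffeomorphism equal to $x\mapsto\phi_i^{\theta(x_i)}(x)$ on $Z_i$ and to the identity elsewhere. It is homotopic to $E_i(n)$.
\end{defi}

Profiles exist for all $a$, $K$ and all large $n$. To see this, take a smooth step function $\beta$ with $\beta'>0$ on $(-1,1)$, with $\beta'/\beta\to\infty$ at $-1$, and with $\beta'/(1-\beta)\to\infty$ at $1$. Put $\theta(s)=n\beta(s/a)$. The second inequality holds near $\pm a$ for every $n$. Away from $\pm a$ both inequalities hold once $n$ is large.

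\begin{lema}\label{l.twist}
Let $T$ be an $i$-twist with an $(a,K)$-profile $\theta$. Given $x\in\TT^3$, put $t=\theta'(x_i)$ if $x\in Z_i$, and $t=0$ otherwise. Let $c\in(0,1]$ satisfy $K^2\geq16C/c$.
\begin{enumerate}
\item $T$ preserves $x_i$, the set $\cN$, the function $I$, and each set $\{\hgt\leq h\}$ with $h\geq\eta$. If $t<K$, then $T$ moves $x$ by at most $2/K$.
\item If $v_i\geq c|v|$, then $(D_xT\,v)_i=v_i$ and
$$\tfrac12tv_i\leq(D_xT\,v)_j-v_j\leq2tv_i\qquad\text{for } j\neq i.$$
\item If $v$ is $c$-balanced and $c\geq10^{-7}$, then $D_xT\,v\sim_2E_i(t)v$.
\end{enumerate}
\end{lema}

\dem The map $T$ is the identity outside $\{\|x_i\|\leq\eta\}$, and it preserves $x_i$ and $s_i$ on $Z_i$. With Lemma \ref{l.integral} this gives the invariance statements. By \eqref{e.flow} the point $x$ moves by at most $2\|\theta(x_i)\|\leq2t/K^2$. This proves (1).

For the rest we may assume that $\|x_i\|\leq a$. Write $\theta$ for $\theta(x_i)$. Differentiating \eqref{e.flow} gives $D_xT\,v=E_i(t)v+\epsilon$, where $\epsilon_i=0$ and
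\begin{equation}\label{e.error}
|\epsilon|\leq C\|\theta\|\big(|v_i|+\eta|v|\big)+C\eta\,t\,|v_i| .
\end{equation}
If $v_i\geq c|v|$, then
$$|\epsilon|\leq\frac{2C}{K^2c}\,tv_i+\frac18tv_i\leq\frac14tv_i .$$
This proves (2). It also proves (3) when $v_i\geq c|v|$.

If $v$ is $c$-balanced and $v_i<c|v|$, then $v_j\geq c|v|$ for both indices $j\neq i$. Since $C\eta\leq c/10$, inequality \eqref{e.error} gives
$$|\epsilon|\leq\tfrac1{16}tv_i+\tfrac1{20}v_j+\tfrac18tv_i\leq\tfrac12(v_j+tv_i),$$
and (3) follows.
\lqqd

A bent twist need not preserve the cone of all positive vectors. Items (2) and (3) describe two situations in which it behaves like a straight twist, and the construction is arranged so that one of them always applies.

\section{Construction of the diffeomorphism}\label{s.construction}

We define $f=F\circ T\circ G\circ S$, choosing the maps in the order $F$, $S$, $G$, $T$. The map $F$ produces a uniform lower bound for the ratios of the coordinates of a vector, at the cost of a small change in $I$. The map $S$ pushes points toward the coordinate tori. The map $G$ restores $I$ exactly. The map $T$ consists of twists large enough to undo the effect of $S$ and $G$ on the cone.

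\subsection{The map $F$}

Let $a=\eta/8$. Fix an $(a,K_0)$-profile $\theta_0$ with $K_0^2\geq16\cdot10^7C$, and let $R_1,R_2,R_3$ be the associated twists. Fix a smooth function $\zeta:\TT\to\RR$ with $\zeta'(s)=1$ for $\|s\|\geq a/2$. For $\delta\in(0,\frac12)$ put
$$B_i(x)=x+\delta\,\zeta(x_i)X_i,\qquad F=B_3R_3\,B_2R_2\,B_1R_1 .$$
Each $B_i$ is a diffeomorphism isotopic to the identity.

As $\delta\to0$, the map $F$ tends in the $C^1$-topology to $R=R_3R_2R_1$, which preserves $\cN$ and $I$. We fix $\delta$ so small that:
\begin{itemize}
\item $\delta|\zeta|\leq\eta/100$ and $\delta|\zeta'|\leq K_0/8$;
\item $F$ is at $C^0$-distance less than $\eta$ from $R$;
\item $I\circ F^{-1}$ is defined near $\cN'$, and its $C^1$-distance to $I$ on $\cN'$ is less than $\eta$.
\end{itemize}

\begin{lema}\label{l.F}
There is $c_1\in(0,\frac12)$ with the following property. Let $z\in\TT^3$, and let $u\geq0$ be a non-zero vector.
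\begin{enumerate}
\item If $\hgt(z)>\eta/4$, then $D_zF\,u\in\cC_{2c_1}$ and $|D_zF\,u|_1\geq(1+2\delta)|u|_1$.
\item If $u$ is $10^{-3}$-balanced, then $D_zF\,u\in\cC_{2c_1}$ and $|D_zF\,u|_1\geq|u|_1/64$.
\end{enumerate}
\end{lema}

\dem Put $A=E_3(\delta)E_2(\delta)E_1(\delta)$. Its diagonal entries are at least $1$, and its other entries are at least $\delta$.

In case (1) the successive images of $z$ keep height larger than $a$. So the $R_i$ act trivially and $D_zF=A$. The columns of $A$ have sum at least $1+2\delta$.

For case (2), let $v$ be $10^{-7}$-balanced and let $x$ be any point. With $t$ as in Lemma \ref{l.twist}, we claim that
\begin{equation}\label{e.BR}
D_x(B_iR_i)\,v\sim_4E_i(t+\delta)v .
\end{equation}
Indeed, $D_xR_i\,v\sim_2E_i(t)v$, and the derivative of $B_i$ adds $\delta\zeta'(x_i)v_iX_i$. If $\|x_i\|\geq a/2$, then $\zeta'(x_i)=1$ and \eqref{e.BR} is clear. Otherwise $t\geq K_0$, so $\delta|\zeta'(x_i)|\leq t/8$ and $\delta\leq t/2$, and \eqref{e.BR} holds again.

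By Lemma \ref{l.balanced}, each application of \eqref{e.BR} divides the balance constant by at most $32$. Since $10^{-3}/32^2>10^{-7}$, we may apply it three times starting from $u$. With $t_*=\max\theta_0'+\delta$ we obtain
$$D_zF\,u\geq4^{-3}Au,\qquad|D_zF\,u|\leq4^3(1+t_*)^3|u| .$$
These two bounds also hold in case (1). Every coordinate of $Au$ is at least $\delta|u|$, so the lemma holds with $2c_1=4^{-6}(1+t_*)^{-3}\delta$.
\lqqd

From now on $\cC=\cC_{c_1}$. Notice that $\cC_{2c_1}\setminus\{0\}\subset\inte\cC$.

\subsection{The maps $S$ and $G$}

Choose a smooth orientation-preserving diffeomorphism $\sigma$ of $\TT$ such that:
\begin{itemize}
\item $\sigma(s)=s$ if $\|s\|\geq4\eta$;
\item $\sigma([-3\eta,3\eta])\subset[-\eta/8,\eta/8]$;
\item $\sigma'(s)\geq1$ whenever $\|\sigma(s)\|\geq\eta/4$.
\end{itemize}
Put $S(x)=(\sigma(x_1),\sigma(x_2),\sigma(x_3))$. Let $\II=[\frac15,\frac3{10}]$ and
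$$\Omega=\{x\in\cN:\ \hgt(x)\leq2\eta,\ I(x)\in\II\}.$$

\begin{lema}\label{l.G}
There is a slide $G$, supported in $\{\hgt\leq\eta/4\}$, such that $GSF(\Omega)\subset\cN\cap\{\hgt\leq\eta/8\}$ and $I\circ GSF=I$ on $\Omega$.
\end{lema}

\dem Let $\cN''=\{y\in\cN:\ \hgt(y)\leq\eta/4,\ \frac17\leq I(y)\leq\frac13\}$. The map $S^{-1}$ moves points by $O(\eta)$, so it sends $\cN''$ into $\cN'$. Hence the function $J=I\circ F^{-1}\circ S^{-1}$ is defined near $\cN''$, and $J-I=O(\eta)$ there.

By \eqref{e.W}, the vector $W(y)$ has non-zero coordinates only in directions $l$ with $\|y_l\|>\frac1{25}$. In those directions $\sigma$ is the identity near $y_l$. So $D_yS^{-1}\,W(y)=W(y)$, and
$$d_yJ(W(y))=d_{S^{-1}(y)}(I\circ F^{-1})\big(W(y)\big)=d_yI(W(y))+O(\eta)=1+O(\eta).$$

Take a smooth $\chi_0:\TT\to[0,1]$ supported in $(-\eta/4,\eta/4)$ and equal to $1$ on $[-\eta/8,\eta/8]$. Define
$$\tau=\bar\chi_0\cdot(\chi_1\circ I)\cdot(J-I)$$
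on $\cN''$, and extend it by $0$. Since $d\bar\chi_0(W)=0$, we have $d\tau(W)=O(\eta)$. As $\eta$ is small, the slide $G$ by $\tau$ is well defined.

Let $x\in\Omega$ and $y=SF(x)$. We have $R(x)\in\Omega$, so $\hgt(F(x))\leq3\eta$. Therefore $\hgt(y)\leq\eta/8$ and $I(y)=I(x)+O(\eta)$. Both cut-off factors in $\tau$ equal $1$ at $y$, so $I(G(y))=J(y)=I(x)$. Slides preserve the height, and this finishes the proof.
\lqqd

\subsection{The map $T$}

Let $c=c_1\min\sigma'$. If $v\in\cC$ and $|v|=1$, every coordinate of $DS\,v$ is at least $c$.

We choose twists $T_1,T_2,T_3$ in turn. Once $T_1,\dots,T_{i-1}$ are chosen, let $C_i\geq1$ bound the operator norm, for $|\cdot|$, of the derivative of $T_{i-1}\cdots T_1GS$. Take $K_i$ such that
$$K_i\geq48/\eta,\qquad K_i^2\geq16\,CC_i/c,\qquad K_ic\geq2000\,C_i .$$
Let $T_i$ be an $i$-twist with an $(\eta,K_i)$-profile $\theta_i$. Put $T=T_3T_2T_1$.

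\begin{lema}\label{l.T}
Let $x\in\TT^3$ and $v\in\cC\setminus\{0\}$. Put $z=TGS(x)$ and $u=D_x(TGS)\,v$. Then one of the following holds:
\begin{enumerate}
\item $\hgt(z)>\eta/4$ and $u\geq v$;
\item $u$ is $10^{-3}$-balanced and $|u|_1\geq128|v|_1$.
\end{enumerate}
\end{lema}

\dem Normalize $|v|=1$. Let $y^1=GS(x)$ and $u^1=D_x(GS)v$, and define $y^{i+1}=T_i(y^i)$ and $u^{i+1}=D_{y^i}T_i\,u^i$. Then $|u^i|\leq C_i$ for $i=1,2,3$. The slide $G$ does not change the $l$-th coordinate on the invariant set $\{\|x_l\|\leq\frac1{25}\}$, and so
\begin{equation}\label{e.coord}
u^1_l\geq c\quad\text{whenever }\ \|y^1_l\|<\tfrac1{25}.
\end{equation}

Let $t_i$ be the number $t$ of Lemma \ref{l.twist} for the twist $T_i$ at the point $y^i$. Call step $i$ \emph{strong} if $t_i\geq K_i$. By Lemma \ref{l.twist}(1), the steps which are not strong move the point by at most $\eta/8$ in total.

Consider a step $i$ which is not preceded by a strong one. If $\|y^i_i\|>\eta$, it changes neither the point nor the vector. Otherwise $\|y^1_i\|<\frac1{25}$. Then \eqref{e.coord} gives $u^i_i\geq c$, provided that the earlier steps have not decreased any coordinate of the vector. In that case $u^i_i\geq(c/C_i)|u^i|$, so Lemma \ref{l.twist}(2) applies, and step $i$ does not decrease any coordinate either. By induction, the proviso holds up to and including the first strong step, or for all three steps if none is strong.

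\smallskip
\emph{Suppose that no step is strong.} If $\|y^1_l\|\leq3\eta/8$ for some $l$, then $\|y^l_l\|\leq\eta/2$ and step $l$ is strong. Hence $\hgt(y^1)>3\eta/8$, and $\hgt(z)>\eta/4$. It also follows that $y^1=S(x)$, that $G$ is the identity near this point, and that $\sigma'(x_l)\geq1$ for every $l$. So $u\geq u^1\geq v$, which is (1).

\smallskip
\emph{Suppose that $i$ is the first strong step.} Put $m=t_iu^i_i$. Then $m\geq K_ic\geq2000\,C_i$. By Lemma \ref{l.twist}(2),
$$c\leq u^{i+1}_i\leq m/4,\qquad m/4\leq u^{i+1}_j\leq9m/4\quad(j\neq i).$$
Thus $u^{i+1}$ is $\frac19$-balanced, all its coordinates are at least $c$, and $|u^{i+1}|_1\geq1000$.

Lemma \ref{l.twist}(2) now applies at each later step $l$. It shows that no coordinate decreases and that $u^{l+1}\sim_2E_l(t_l)u^l$. There are at most two such steps. By Lemma \ref{l.balanced}, the vector $u$ is $\frac1{576}$-balanced. Since $|v|_1\leq3$, we get (2).
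\lqqd

\subsection{The cone condition for $f$}

Let $f=FTGS$. Cases (1) and (2) of Lemma \ref{l.T} match cases (1) and (2) of Lemma \ref{l.F}. Combining them, for every $x\in\TT^3$ and $v\in\cC\setminus\{0\}$ we get
$$D_xf\,v\in\inte\cC,\qquad|D_xf\,v|_1\geq(1+2\delta)|v|_1 .$$
If $n_i$ is the integer attached to the profile $\theta_i$, then $f$ is homotopic to
$$L=E_3(n_0)E_2(n_0)E_1(n_0)\,E_3(n_3)E_2(n_2)E_1(n_1).$$
This matrix is hyperbolic by Lemma \ref{l.pisot}. Let $\cU$ be a $C^1$-neighborhood of $f$ in which Proposition \ref{p.cone} applies, with the cone $\cC$ and with $\lambda_0=1+\delta$. This proves the first assertion of Theorem \ref{t.main}.

\subsection{Proof of Theorem \ref{t.integral}}

Put $V=F(\Omega)$ and $\varphi=I\circ F^{-1}$. Take a smooth $\chi_2:\TT\to[0,1]$ supported in $(-3\eta,3\eta)$ and equal to $1$ on $[-2\eta,2\eta]$.

Given $\rho$, extend it by the identity to $\RR$, and let $G_\rho$ be the slide by
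$$\tau=\bar\chi_2\cdot(\rho\circ I-I).$$
This is allowed because $d\tau(W)=\bar\chi_2\,(\rho'\circ I-1)>-1$. Define
$$f_\rho=F\circ G_\rho\circ T\circ G\circ S .$$
Then $f_{\mathrm{id}}=f$, and $f_\rho$ depends continuously on $\rho$ in each $C^r$-topology.

The conjugate $F^{-1}f_\rho F$ equals $G_\rho TGSF$. By Lemma \ref{l.G} and Lemma \ref{l.twist}(1), the map $TGSF$ sends $\Omega$ into $\Omega\cap\{\hgt\leq\eta\}$ and preserves $I$ on $\Omega$. The slide $G_\rho$ preserves the height and replaces $I$ by $\rho\circ I$ on $\Omega$. This gives $f_\rho(V)\subset V$ and $\varphi\circ f_\rho=\rho\circ\varphi$ on $V$.

If $\rho([\alpha,\beta])\subset(\alpha,\beta)$, then $G_\rho TGSF$ sends $\Omega\cap I^{-1}([\alpha,\beta])$ into
$$\{x\in\cN:\ \hgt(x)<2\eta,\ \alpha<I(x)<\beta\},$$
which is an open subset of it.
\lqqd

\section{Some dynamical consequences}\label{s.consequences}

We use a standard fact from Conley theory \cite{Conley}: every trapping region contains a quasi-attractor, and so does the intersection of any decreasing sequence of trapping regions.

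\subsection{End of the proof of Theorem \ref{t.main}}

In each of the three cases below, $\rho$ can be taken arbitrarily $C^\infty$-close to the identity. Then $f_\rho$ belongs to $\cU$ and is as close to $f$ as we wish.

\smallskip
(a) Choose $\rho$ which maps each of $N$ disjoint closed intervals into its interior. By Theorem \ref{t.integral}, $f_\rho$ has $N$ disjoint trapping regions. They remain trapping regions for all nearby diffeomorphisms, and each of them contains a quasi-attractor.

\smallskip
(b) Let $\Gamma$ be an affine copy of the middle-third Cantor set in the interior of $\II$. Choose $\rho$ so that $\rho-\mathrm{id}$ vanishes on $\Gamma$ and outside its convex hull, and has sign $(-1)^m$ on the gaps of generation $m$.

Let $t\in\Gamma$ be accumulated by $\Gamma$ from both sides. Gaps of both parities accumulate on $t$ from each side. So there are nested intervals $[\alpha_n,\beta_n]$ shrinking to $t$ such that $\rho(\alpha_n)>\alpha_n$ and $\rho(\beta_n)<\beta_n$. They give a decreasing sequence of trapping regions for $f_\rho$ whose intersection lies in $V\cap\varphi^{-1}(t)$. This level set therefore contains a quasi-attractor, and there are uncountably many such $t$.

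\smallskip
(c) Choose $\rho$ with $\max\rho'<1+\delta$ which maps an interval $[\alpha,\beta]$ into its interior and has exactly three fixed points in it, the middle one $t$ being repelling. Put $g=f_\rho$ and
$$\Lambda_t=\bigcap_{n\geq0}g^n\big(V\cap\varphi^{-1}(t)\big).$$
This is a non-empty compact invariant subset of the interior of $V$.

Let $x\in\Lambda_t$, and let $y$ lie in a small local unstable leaf of $x$. The backward orbit of $y$ stays in $V$, and
$$|\varphi(y)-t|\leq(\max\rho')^n\,|\varphi(g^{-n}(y))-t|\leq\mathrm{const}\cdot\Big(\frac{\max\rho'}{1+\delta}\Big)^n\longrightarrow0 .$$
So $y\in\Lambda_t$. By invariance, $\Lambda_t$ is a union of unstable leaves. A quasi-attractor of the restriction $g|_{\Lambda_t}$ is then a chain-transitive union of unstable leaves. Let $Q$ be the chain-recurrence class of $g$ which contains it.

The class $Q$ lies in the trapping region defined by $[\alpha,\beta]$. So $\varphi(Q)$ is chain-transitive for $\rho|_{[\alpha,\beta]}$, and hence $\varphi(Q)=\{t\}$. Every neighborhood of $Q$ contains points with $\varphi\neq t$. Along their forward orbits $\varphi$ converges to one of the other two fixed points of $\rho$. Thus $Q$ is not a quasi-attractor. By Proposition \ref{p.cone}, it meets uncountably many center-stable leaves.
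\lqqd

\subsection{The fibers of the quotient}

For $g\in\cU$, let $\pi:\TT^3\to\TT^3$ be the semiconjugacy to $L$ given by \cite[Theorem 4.3]{Pot-Trapping}. Every quasi-attractor of $g$ is mapped by $\pi$ onto $\TT^3$; see the proof of \cite[Proposition 5.1]{Pot-Trapping}. Consequently, each of the quasi-attractors found above has topological entropy at least that of $L$, and meets every fiber of $\pi$.

In the open sets of Theorem \ref{t.main}(a) with $N\geq2$, no fiber of $\pi$ is reduced to a point. The planar pathology in the appendix of \cite{Pot-Trapping} thus occurs robustly for diffeomorphisms of $\TT^3$, and the extra hypotheses in \cite[Propositions 5.1 and 5.3]{Pot-Trapping} cannot be removed.

The integers $n_0,n_1,n_2,n_3$ only need to be large, each in terms of the previous ones, so the construction works in infinitely many homotopy classes. It leaves the following open.

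\begin{quest}
Let $L\in SL(3,\ZZ)$ be any hyperbolic matrix with two-dimensional stable space. Is some power of $L$ homotopic to a dynamically coherent partially hyperbolic diffeomorphism with the trapping property and infinitely many quasi-attractors?
\end{quest}

\begin{thebibliography}{BGHP}

\bibitem[AI]{AI} P. Arnoux and S. Ito, Pisot substitutions and Rauzy fractals, \emph{Bull. Belg. Math. Soc. Simon Stevin} {\bf 8} (2001), 181--207.

\bibitem[AD]{AD} A. Avila and V. Delecroix, Some monoids of Pisot matrices, preprint (2015).

\bibitem[BDV]{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Encyclopaedia Math. Sci. {\bf 102}, Springer (2005).

\bibitem[BGHP]{BGHP} C. Bonatti, A. Gogolev, A. Hammerlindl and R. Potrie, Anomalous partially hyperbolic diffeomorphisms III: abundance and incoherence, \emph{Geom. Topol.} {\bf 24} (2020).

\bibitem[BV]{BV} C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly contracting, \emph{Israel J. Math.} {\bf 115} (2000), 157--193.

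\bibitem[Ca]{Carvalho} M. Carvalho, Sinai--Ruelle--Bowen measures for $N$-dimensional derived from Anosov diffeomorphisms, \emph{Ergodic Theory Dynam. Systems} {\bf 13} (1993), 21--44.

\bibitem[Co]{Conley} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. in Math. {\bf 38}, Amer. Math. Soc. (1978).

\bibitem[CP]{CP} S. Crovisier and R. Potrie, Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms, arXiv:2607.04496.

\bibitem[CPS]{CPS} S. Crovisier, R. Potrie and M. Sambarino, Finiteness of partially hyperbolic attractors with one-dimensional center, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 53} (2020); arXiv:1706.08684.

\bibitem[DD]{DD} R. De Leo and I. Dynnikov, Geometry of plane sections of the infinite regular skew polyhedron $\{4,6\,|\,4\}$, \emph{Geom. Dedicata} {\bf 138} (2009), 51--67.

\bibitem[F]{Franks} J. Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} {\bf 14} (1970), 61--93.

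\bibitem[Pe]{Penner} R. Penner, A construction of pseudo-Anosov homeomorphisms, \emph{Trans. Amer. Math. Soc.} {\bf 310} (1988), 179--197.

\bibitem[P1]{Pot-Trapping} R. Potrie, Partially hyperbolic diffeomorphisms with a trapping property, arXiv:1408.3428.

\bibitem[P2]{Pot-JDDE} R. Potrie, A few remarks on partially hyperbolic diffeomorphisms of $\TT^3$ isotopic to Anosov, \emph{J. Dynam. Differential Equations} {\bf 26} (2014); arXiv:1310.5918.

\bibitem[P3]{Pot-Wild} R. Potrie, Wild Milnor attractors accumulated by lower-dimensional dynamics, \emph{Ergodic Theory Dynam. Systems} {\bf 34} (2014), 236--262.

\end{thebibliography}

\end{document}
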